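\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\proof{\noindent{\it Proof.\ }}
\def\endpf{\hfill$\Box$\medskip}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\f{{\cal F}}
\def\d{{\rm d}}
\def\ee{{\bf e}}
\def\one{{\bf 1}}

\begin{document}

\title{Strong laws for nonconservative self-similar fragmentations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}
A particle of size $x$ splits at rate $x^\alpha$, $\alpha>0$, into smaller particles whose total size is not constrained. Bertoin and Gnedin proved that the scaled and weighted empirical measure of the sizes converges in $L^2$, and asked about almost sure convergence. We prove it under only the conditions needed to define the limit, and give a necessary and sufficient condition for a nonzero limit. The proof extends to infinite reproduction measures and to growth-fragmentations. We also determine the mean offspring measures for which the empirical measure, divided by its total mass, obeys a strong law whatever the reproduction law.

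\section{Introduction}

Consider a system of particles which starts from one particle of unit size. A particle of size $x$ waits an exponential time with parameter $x^\alpha$, where $\alpha>0$, and is then replaced by particles of sizes $x\xi_j$. The random factors $\xi_j\le1$ follow a fixed {\it reproduction law}, and distinct particles evolve independently. The sum of the $\xi_j$ may lie on either side of $1$.

In the conservative case $\sum\xi_j=1$, Filippov \cite{Fi} showed that the empirical distribution of sizes, on the scale $t^{-1/\alpha}$, converges in probability; Bertoin \cite{Be2} treated infinite splitting rates. Brennan and Durrett \cite{BD} obtained almost sure convergence for binary conservative splitting. The nonconservative model was studied by Bertoin and Gnedin \cite{BG}. They weighted each particle by its size raised to the Malthusian exponent $\beta^*$, and proved $L^2$-convergence to a random multiple of a deterministic law $\rho$. They assumed that $\sum\xi_j^{\beta^*}$ has a finite variance and that $\E\sum\xi_j^\beta<\infty$ for some $\beta<\beta^*$, and they raised the problem of almost sure convergence.

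The later extensions known to us concern convergence in $L^p$: see \cite{Book} for a moment of order $p>1$, Krell \cite{Kr} for children larger than their parent, and Dadoun \cite{Da} for growth-fragmentations. The strong law of Harris, Knobloch and Kyprianou \cite{HKK} is about fragments frozen when they fall below a given size, a configuration which does not involve $\alpha$. Bansaye, Berah and Cloez \cite{BBC} proved a strong law for general branching Markov processes under an $L\log L$ condition. It requires the mean semigroup to converge in a weighted total variation norm, at a certain rate. No such convergence holds here in general, since the mean measures may be purely atomic while $\rho$ has a density.

We solve the problem of \cite{BG} with both of the above assumptions removed (Theorem \ref{main}). A nonzero almost sure limit exists if and only if the reproduction law is nonarithmetic, the logarithmic step of the tagged particle has a finite mean, and an $x\log x$ condition holds (Corollary \ref{KS}). When the $x\log x$ condition fails the total weight tends to zero, and one would like to know whether the measure divided by its total weight still tends to $\rho$. This is always true if $\E\sum\xi_j^\beta<\infty$ for some $\beta<\beta^*$ (Theorem \ref{ratio}). For {\it every} mean offspring measure violating this last condition it can be false, even in probability (Theorem \ref{counter}).

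Some of the ideas are borrowed. Conditioning at an intermediate time, and passing from a sequence of times to all times, goes back to Asmussen and Hering \cite{AH}. Proving only a lower bound and concluding from the total mass is a device used for branching diffusions, see \cite{EHK}. The proof of Theorem \ref{ratio} rests on Nerman's ratio theorem \cite{Ner} and on the stable pedigree of Jagers and Nerman \cite{JN}; Nerman's theory was applied to fragmentations by Bertoin and Mart\'\i nez \cite{BM}.

Section \ref{Prel} fixes the notation and isolates three properties of the model, from which the strong law is derived in Section \ref{Strong}. Section \ref{Norm} deals with the normalised measure, and Section \ref{Ex} contains examples. In Section \ref{Inf} we apply the strong law to infinite reproduction measures and to growing particles.

\section{Preliminaries}\label{Prel}

\subsection{Notation and assumptions}

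Let $1\ge\xi_1\ge\xi_2\ge\dots\ge0$ follow the reproduction law. Particles of size zero are discarded from all sums. As in \cite{BG}, introduce the {\it structural measure} and its Mellin transform,
$$\sigma(B)=\E\,\#\{j:\xi_j\in B\},\quad B\subset\,]0,1],\qquad
\phi(\beta)=\int x^\beta\sigma(\d x),$$
and let $\beta_a$ be the convergence abscissa of $\phi$. We always assume that $\sigma\,]0,1]>1$ and that $\phi(\beta^*)=1$ for some $\beta^*>0$. For brevity we write $b=\beta^*$. It follows that $\sigma\{1\}<1$, that $b\ge\beta_a$, and that $\phi(\beta)<1$ for $\beta>b$. The measure $\sigma$ is {\it arithmetic} if it is carried by the powers of a single number. Put
$$\mu=\int x^b\,|\log x|\,\sigma(\d x),\qquad M_1=\sum_j\xi_j^b .$$
Two further conditions will appear:
\begin{gather}
\sigma\text{ is nonarithmetic and }\mu<\infty,\tag{H}\\
\E\,(M_1\log^+M_1)<\infty.\tag{L}
\end{gather}
Note that $b>\beta_a$ implies $\mu<\infty$.

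Let $X(t)=\{X_j(t)\}$ be the sizes at time $t$, and let $\f_t$ be the history of the system up to time $t$. Our object is the random measure on $]0,\infty[$
$$\Lambda_t=\sum_jX_j^b(t)\,\delta_{t^{1/\alpha}X_j(t)},\qquad\text{with total mass}\quad M(t)=\sum_jX_j^b(t).$$
We call $x^b$ the {\it weight} of a particle of size $x$, and write $\Lambda_t(f)$ for $\int f\,\d\Lambda_t$.

\subsection{Genealogy and the intrinsic martingale}

Label the particles by finite words $u$ in the usual way, with $|u|$ the generation and $\emptyset$ the progenitor. Particle $u$ has size $\xi_u$ and is alive during $[g_u,d_u[$, where $g_u$ is the death-time of its parent, $g_\emptyset=0$, and $d_u=g_u+\xi_u^{-\alpha}\ee_u$. The $\ee_u$ are i.i.d.\ standard exponential variables, independent of the sizes. {\it Survival} means that the genealogical tree is infinite. Since $\E\sum_{|u|=n}\xi_u^\beta=\phi(\beta)^n$, we have
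\begin{equation}\label{count}
\E\,\#\{u:\xi_u\ge y\}\le\frac{y^{-2b}}{1-\phi(2b)},\qquad y>0 .
\end{equation}

Let $\eta_1,\eta_2,\ldots$ be i.i.d.\ with law $x^b\sigma(\d x)$, let $\pi_n=\eta_1\cdots\eta_n$, and let $\ee_0,\ee_1,\ldots$ be independent standard exponential variables. Write $u|i$ for the ancestor of $u$ in generation $i$. Induction on $n$ gives the familiar many-to-one formula
\begin{equation}\label{mto}
\E\sum_{|u|=n}\xi_u^b\,F\big((\xi_{u|i},\ee_{u|i})_{0\le i\le n}\big)=\E F\big((\pi_i,\ee_i)_{0\le i\le n}\big),\qquad F\ge0 .
\end{equation}
In particular $\E M(t)=1$. Both $M(t)$ and the {\it intrinsic martingale} $M_n=\sum_{|u|=n}\xi_u^b$ are nonnegative martingales.

\begin{proposition}\label{mart}
The two martingales have the same terminal value $M_\infty$. Suppose $\mu<\infty$. If {\rm(L)} holds, then $\E M_\infty=1$ and $M_\infty>0$ a.s.\ on survival. If {\rm(L)} fails, then $M_\infty=0$ a.s.
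\end{proposition}

\proof For $M_\infty=\lim M_n$ the dichotomy is Biggins' theorem \cite{Bi}, in the form given by Lyons \cite{Ly}. Let $M'$ be the terminal value of $M(t)$, and let ${\cal G}_n$ be generated by the sizes in generations $\le n$ and the lifetimes in generations $<n$. As $t\to\infty$,
$$\E(M(t)\,|\,{\cal G}_n)=\sum_{|u|<n}\xi_u^b\one_{\{g_u\le t<d_u\}}+\sum_{|u|=n}\xi_u^b\one_{\{g_u\le t\}}\to M_n .$$
Fatou's lemma gives $\E(M'|{\cal G}_n)\le M_n$, whence $M'\le M_\infty$. Conversely,
$$\E(M_n\,|\,\f_t)\le M(t)+\sum_{|u|=n}\xi_u^b\one_{\{d_u\le t\}},$$
and by (\ref{mto}) the last sum has mean at most $\P(\ee_0+\dots+\ee_n\le t)\to0$. Thus $\E(M_\infty|\f_t)\le M(t)$, whence $M_\infty\le M'$.
\endpf

\subsection{The tagged particle and convergence in mean}\label{Tag}

Under (H), the process $X$ starts from $X(0)=\{1\}$ and has the following properties.

\begin{itemize}
\item[(B)] For each $s\ge0$, put $y_j=X_j(s)$. Then $X(s+\cdot)$ is the superposition of the processes $y_jX^{(j)}(y_j^\alpha\,\cdot)$, where the $X^{(j)}$ are, given $\f_s$, independent copies of $X$.

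\item[(R)] Almost surely, $t\mapsto\sum_jf(X_j(t))$ is finite and right-continuous for every continuous $f$ with compact support in $]0,\infty[$.

\item[(T)] There is a nonarithmetic real L\'evy process $\zeta$, integrable and with mean $\mu=\E\zeta_1>0$, such that for all $f\ge0$ and $t\ge0$
$$\E\sum_jX_j^b(t)f(X_j(t))=\E f(Y(t)),$$
where $Y(t)=\exp(-\zeta_{\tau(t)})$ and $\int_0^{\tau(t)}e^{\alpha\zeta_r}\d r=t$.
\end{itemize}

Indeed, (B) is the branching property. Property (R) holds because, by (\ref{count}), only finitely many particles ever exceed a given size. Property (T) follows from (\ref{mto}), with $\zeta$ the compound Poisson process of unit rate and steps $-\log\eta_n$.

The {\it tagged particle} $Y$ is a Markov process with semigroup $Q_tf(x)=\E f(xY(x^\alpha t))$. By the theorem of Bertoin and Yor \cite{BY}, valid for every $\zeta$ as in (T), $t^{1/\alpha}Y(t)$ converges in distribution to the probability measure $\rho$ on $]0,\infty[$ given by
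\begin{equation}\label{rho}
\rho(f)=\frac1{\alpha\mu}\,\E\big(I^{-1}f(I^{1/\alpha})\big),\qquad I=\int_0^\infty e^{-\alpha\zeta_r}\d r .
\end{equation}
Hence the mean measures $\sigma_t^*=\E\Lambda_t$ converge weakly to $\rho$, which is therefore the limit law of \cite{BG}. We shall also use that
\begin{equation}\label{lln}
\frac{\log Y(t)}{\log t}\to-\frac1\alpha\qquad\text{a.s.}
\end{equation}
This holds because $\zeta_r/r\to\mu$, which entails $r^{-1}\log\int_0^re^{\alpha\zeta_s}\d s\to\alpha\mu$.

\section{The strong law for the empirical measure}\label{Strong}

Until Section \ref{Nec}, $X$ is any process of countable collections of positive numbers which starts from $\{1\}$ and satisfies (B), (R) and (T) for some $\alpha,b>0$.

\subsection{Three lemmas}

Properties (B) and (T) give
\begin{equation}\label{semi}
\E\Big(\sum_jX_j^b(s+t)f(X_j(s+t))\,\Big|\,\f_s\Big)=\sum_jX_j^b(s)\,Q_tf(X_j(s)).
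\end{equation}
So $M(t)$ is a martingale. Along any fixed countable unbounded set of times it converges a.s.\ to a limit $M_\infty$ which does not depend on the set.

\begin{lemma}\label{zero-one}
We have $\limsup_{t\to\infty}M(t)\le M_\infty$ a.s. Either $M_\infty=0$ a.s., or $M(t)=\E(M_\infty|\f_t)$ for every $t$.
\end{lemma}

\proof By (R), $M(\cdot)$ is a supremum of right-continuous functions. Thus $M(t)\le\liminf M(r)$ as $r\downarrow t$ through the rationals, which proves the first claim.

Next write $M(s+n)=\sum_jy_j^bM^{(j)}(y_j^\alpha n)$ as in (B), and let $n\to\infty$. By Fatou's lemma, the nonnegative variable $M_\infty-\sum_{j\le k}y_j^bM^{(j)}_\infty$ has conditional mean at most $\sum_{j>k}y_j^b$ given $\f_s$. Letting $k\to\infty$ we obtain $\E(M_\infty|\f_s)=M(s)\,\E M_\infty$. As $s\to\infty$ this gives $M_\infty=M_\infty\,\E M_\infty$, so $\E M_\infty\in\{0,1\}$.
\endpf

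The next lemma transfers almost sure properties from the tagged particle to the whole population. It needs no summability of probabilities, which is why no rate of convergence will be required in (\ref{lln}).

\begin{lemma}\label{transfer}
Let $(s_n)$ be increasing times and $(B_n)$ Borel sets such that, almost surely, $Y(s_n)\in B_n$ for only finitely many $n$. Then
$$\sum_jX_j^b(s_n)\one_{B_n}(X_j(s_n))\to0\qquad\text{a.s.}$$
\end{lemma}

\proof Let $v_n(x)$ be the probability that $Y(s_k)\in B_k$ for some $k\ge n$, when the tagged particle is started from $x$ at time $s_n$. Then $v_n\ge\one_{B_n}$ and $v_n\ge Q_{s_{n+1}-s_n}v_{n+1}$. By (\ref{semi}), $\sum_jX_j^b(s_n)v_n(X_j(s_n))$ is a nonnegative supermartingale which dominates our sum. Its mean is $\P(Y(s_k)\in B_k\text{ for some }k\ge n)$, which tends to $0$. Hence its almost sure limit is $0$.
\endpf

\begin{lemma}\label{conc}
Let $(s_n)$ be times and let $(\epsilon_n)$ be a summable sequence. Suppose that $w_{n,j}$ are $\f_{s_n}$-measurable, with $0\le w_{n,j}\le\min(\epsilon_n,X_j^b(s_n))$. Suppose that, given $\f_{s_n}$, the variables $Z_{n,j}$, $j\ge1$, are independent with values in $[0,K]$. Then
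$$\sum_jw_{n,j}\big(Z_{n,j}-\E(Z_{n,j}|\f_{s_n})\big)\to0\qquad\text{a.s.}$$
\end{lemma}

\proof The second moment of this sum is at most $K^2\epsilon_n\E M(s_n)=K^2\epsilon_n$, which is summable.
\endpf

\subsection{Almost sure convergence}

\begin{theorem}\label{main}
Assume {\rm(B)}, {\rm(R)} and {\rm(T)}; for the fragmentation of Section \ref{Prel} it suffices to assume {\rm(H)}. Then with probability one, for every bounded continuous $f$ on $]0,\infty[$,
$$\lim_{t\to\infty}\sum_jX_j^b(t)\,f(t^{1/\alpha}X_j(t))=M_\infty\int_0^\infty f(x)\,\rho(\d x).$$
\end{theorem}

\proof If $M_\infty=0$ a.s., this is contained in Lemma \ref{zero-one}. So suppose that $M(t)=\E(M_\infty|\f_t)$. We shall prove a lower bound only, which allows us to truncate freely. In the first two steps $f$ is continuous, with values in $[0,1]$ and support in some interval $[A^{-1},A]$.

\medskip\noindent{\it Step 1: geometric times.} Fix $\delta>0$ and put $t_n=(1+\delta)^n$. We claim that
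\begin{equation}\label{lattice}
\liminf_{n\to\infty}\Lambda_{t_n}(f)\ge M_\infty\,\rho(f)\qquad\text{a.s.}
\end{equation}
Apply (B) at time $s_n=t_n^{1/2}$, and let $G_n$ be the set of indices $j$ for which $y_j=X_j(s_n)$ satisfies
$$t_n^{-3/(4\alpha)}\le y_j\le t_n^{-1/(4\alpha)} .$$
By (\ref{lln}), the tagged particle at time $s_n$ lies in this interval for all large $n$. So Lemma \ref{transfer} yields
\begin{equation}\label{good}
\sum_{j\in G_n}y_j^b\to M_\infty\qquad\text{a.s.}
\end{equation}
Put $T_j=(t_n-s_n)y_j^\alpha$ and $c_n=(t_n/(t_n-s_n))^{1/\alpha}$. The descendants of $y_j$ contribute $y_j^bV_{n,j}$ to $\Lambda_{t_n}(f)$, where
$$V_{n,j}=\int f(c_nx)\,\Lambda^{(j)}_{T_j}(\d x)\le M^{(j)}(T_j).$$
For $K>0$, Jensen's inequality gives $\E(M(T)-K)^+\le\E(M_\infty-K)^+$ for every $T$. Therefore
$$\E(V_{n,j}\wedge K\,|\,\f_{s_n})\ge\int f(c_nx)\,\sigma^*_{T_j}(\d x)-\E(M_\infty-K)^+ .$$
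For $j\in G_n$ we have $T_j\ge(t_n-s_n)t_n^{-3/4}\to\infty$. Also $f(c_n\cdot)\to f$ uniformly. Hence the last integral tends to $\rho(f)$, uniformly in $j\in G_n$. Apply Lemma \ref{conc} with $w_{n,j}=y_j^b\one_{\{j\in G_n\}}\le t_n^{-b/(4\alpha)}$ and $Z_{n,j}=V_{n,j}\wedge K$. Together with (\ref{good}) it shows that
$$\liminf_n\Lambda_{t_n}(f)\ge M_\infty\big(\rho(f)-\E(M_\infty-K)^+\big)\qquad\text{a.s.}$$
Letting $K\to\infty$ proves (\ref{lattice}).

\medskip\noindent{\it Step 2: all times.} Fix $0<\epsilon<1$ and put $g=(f-\epsilon)^+$. Choose $0<\gamma<\epsilon$ so that $f(\lambda x)\ge g(x)$ for all $x>0$ and all $\lambda\in[1-\gamma,(1+\gamma)^2]$. Take a continuous $\varphi\ge0$ supported by $[1-\gamma,1+\gamma]$, with $\varphi(1)=1$. By (R) at time $0$, there is $r_0>0$ such that the event
$$\inf_{0\le r\le r_0}\sum_i\varphi(X_i(r))>0$$
has probability at least $1-\epsilon$. On this event some particle has size in $[1-\gamma,1+\gamma]$ at each time $r\le r_0$. Now choose $\delta$ with $\delta A^\alpha\le r_0$ and $(1+\delta)^{1/\alpha}\le1+\gamma$.

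Apply (B) at time $t_n=(1+\delta)^n$. Let $Z_{n,j}$ be the indicator of the above event for $X^{(j)}$, and let $w_{n,j}=y_j^b\,g(t_n^{1/\alpha}y_j)\le A^bt_n^{-b/\alpha}$. If $w_{n,j}>0$, then $y_j^\alpha(t_{n+1}-t_n)\le\delta A^\alpha\le r_0$. By the choice of $\gamma$ and $\delta$,
$$\Lambda_t(f)\ge(1-\epsilon)^b\sum_jw_{n,j}Z_{n,j}\qquad\text{for all }t\in[t_n,t_{n+1}].$$
Since $\sum_jw_{n,j}=\Lambda_{t_n}(g)$, Lemma \ref{conc} and (\ref{lattice}) give
$$\liminf_{t\to\infty}\Lambda_t(f)\ge(1-\epsilon)^{b+1}M_\infty\,\rho(g)\qquad\text{a.s.}$$
Letting $\epsilon\to0$, we get $\liminf_t\Lambda_t(f)\ge M_\infty\rho(f)$ a.s.

\medskip\noindent{\it Step 3: conclusion.} There is a countable family of such functions $f$ with the property that the indicator of any open subset of $]0,\infty[$ is an increasing limit of members of the family. Hence, almost surely, $\liminf\Lambda_t(O)\ge M_\infty\rho(O)$ for all open sets $O$. By Lemma \ref{zero-one}, the total masses satisfy $\limsup M(t)\le M_\infty$. The portmanteau theorem completes the proof.
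\endpf

{\bf Remark.} Since $|\Lambda_t(f)|\le\|f\|_\infty M(t)$, the convergence also holds in $L^1$ when $\E M_\infty=1$, and in $L^p$ when moreover $M_\infty\in L^p$. For $p=2$ this contains the main theorem of \cite{BG}.

\subsection{Necessity of the conditions}\label{Nec}

We return to the fragmentation of Section \ref{Prel}, with only the standing assumptions in force.

\begin{corollary}\label{KS}
The following are equivalent.
\begin{itemize}
\item[\rm(i)] With positive probability, $\Lambda_t$ converges vaguely on $]0,\infty[$ to a nonzero measure.
\item[\rm(ii)] Conditions {\rm(H)} and {\rm(L)} hold.
\end{itemize}
In that case $\Lambda_t\to M_\infty\rho$ weakly a.s., and $\Lambda_t/M(t)\to\rho$ weakly a.s.\ on survival.
\end{corollary}

\proof Under (ii), all the assertions follow from Theorem \ref{main} and Proposition \ref{mart}. If (H) holds and (L) fails, then $M(t)\to0$ a.s.

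If $\sigma$ is carried by the powers of $e^{-h}$, then along $t=e^{\alpha hn}$ and along $t=e^{\alpha h(n+1/2)}$ the measures $\Lambda_t$ are carried by two fixed disjoint closed subsets of $]0,\infty[$. So a vague limit must be zero.

Finally, if $\mu=\infty$, the renewal theorem gives
$$\E\Lambda_t[A^{-1},A]\le\sum_n\P\big(|\log\pi_n+\alpha^{-1}\log t|\le\log A\big)\to0 .$$
By Fatou's lemma, a vague limit must again be zero a.s.
\endpf

\section{The normalised empirical measure}\label{Norm}

When (L) fails, Theorem \ref{main} says nothing about the composition of the population. We now study $\Lambda_t/M(t)$ without this condition.

\subsection{A ratio theorem}

Put $S_u=-\log\xi_u$, $N(a)=\#\{u:S_u\le a\}$ and $a_t=\alpha^{-1}\log t$. The $S_u$ are the birth-times of a general (Crump--Mode--Jagers) branching process with Malthusian parameter $b$.

A {\it characteristic} is a nonnegative process $(\chi(r),r\ge0)$ with c\`adl\`ag paths which is a measurable function of the marked tree $(\xi_u,\ee_u)$. Let $\chi_w$ be the same function of the subtree rooted at $w$, with the sizes divided by $\xi_w$, and put
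$$Z^\chi(a)=\sum_{w:\,S_w\le a}\chi_w(a-S_w).$$
We use the following result of Nerman (\cite{Ner}, Theorem 6.3, with Section 7 for characteristics that depend on descendants). {\it Suppose that $\sigma$ is nonarithmetic, that $b>\beta_a$, and that $\E\sup_re^{-\beta r}\chi(r)<\infty$ for some $\beta<b$. Then, almost surely on survival,}
\begin{equation}\label{nerman}
\lim_{a\to\infty}\frac{Z^\chi(a)}{N(a)}=b\int_0^\infty e^{-br}\,\E\chi(r)\,\d r .
\end{equation}
This does not apply directly to $X(t)$, because whether a particle is alive at time $t$ depends on all its ancestors. We shall show that remote ancestors can be neglected.

\begin{theorem}\label{ratio}
Suppose that $\sigma$ is nonarithmetic and that $\phi(q)<\infty$ for some real $q<b$. Then almost surely on survival,
\begin{equation}\label{ratio-eq}
\lim_{t\to\infty}\frac1{N(a_t)}\sum_jf(t^{1/\alpha}X_j(t))=b\mu\int_0^\infty f(x)\,x^{-b}\rho(\d x)
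\end{equation}
for every continuous $f$ on $]0,\infty[$ which is $O(x^q)$ at $0$ and grows at most polynomially at $\infty$. In particular, $\Lambda_t/M(t)\to\rho$ weakly, almost surely on survival.
\end{theorem}

\proof All limits below hold a.s.\ on survival. Write $u^i$ for the ancestor of $u$ which is $i$ generations above it, with $u^0=u$, and set
$$R_u^k=\sum_{i=k}^{|u|}\ee_{u^i}\,(\xi_u/\xi_{u^i})^\alpha,\qquad x_u=t^{1/\alpha}\xi_u .$$
Then $R_u^1=\xi_u^\alpha g_u$ and $R_u^0=\xi_u^\alpha d_u$. So $u$ is alive at time $t$ exactly when
\begin{equation}\label{alive}
R_u^1\le x_u^\alpha<R_u^0 .
\end{equation}

\noindent{\it Step 1: remote ancestors.} Let $p\ge2$ be an integer with $p\alpha>b$, and choose $z$ with $\phi(p\alpha)<z<1$. H\"older's inequality gives $(\sum_ic_i)^p\le C\sum_iz^{-i}c_i^p$ for all $c_i\ge0$, with $C=C(p,z)$. Grouping terms according to the ancestor $w=u^i$, we obtain
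$$\sum_{S_u\le a}(R_u^k)^p\le C\,Z^\chi(a),\qquad
\chi(r)=\ee_\emptyset^p\sum_{|v|\ge k}z^{-|v|}\xi_v^{p\alpha}\one_{\{S_v\le r\}} .$$
Here $\E\sup_r\chi(r)=p!\sum_{n\ge k}(\phi(p\alpha)/z)^n$. By (\ref{nerman}),
\begin{equation}\label{remote}
\limsup_{a\to\infty}\frac1{N(a)}\sum_{S_u\le a}(R_u^k)^p\le C\,p!\sum_{n\ge k}\Big(\frac{\phi(p\alpha)}z\Big)^n .
\end{equation}
The bound is finite for $k=0$ and tends to $0$ as $k\to\infty$.

\medskip\noindent{\it Step 2: the typical pedigree.} Let $J_k=\sum_{i=1}^k\ee_i\pi_i^\alpha$ and $J=\lim J_k$, so that the variable in (\ref{rho}) is $I=\ee_0+J$. Let $V$ be an independent exponential variable with parameter $b$. We claim that
\begin{equation}\label{pedigree}
\frac1{N(a)}\sum_{S_u\le a}\delta_{(a-S_u,\,R_u^1,\,R_u^0)}\quad\text{converges weakly to the law of }(V,J,I).
\end{equation}
Let $F\ge0$ be bounded and Lipschitz, let $k\ge1$, and take
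$$\chi(r)=\sum_{|v|=k,\ S_v\le r}F(r-S_v,R_v^1,R_v^0).$$
For $\max(q,0)<\beta<b$ we have $e^{-\beta r}\chi(r)\le\|F\|_\infty\sum_{|v|=k}\xi_v^\beta$, so (\ref{nerman}) applies. Now
$$Z^\chi(a)=\sum_{|u|\ge k,\ S_u\le a}F\big(a-S_u,\,R_u^1-R_u^{k+1},\,R_u^0-R_u^{k+1}\big),$$
and $Z^\chi(a)/N(a)$ tends to
$$\E\sum_{|v|=k}\xi_v^b\int_0^\infty be^{-br}F(r,R_v^1,R_v^0)\,\d r=\E F(V,J_k,\ee_0+J_k).$$
The equality follows from (\ref{mto}) on reversing the order of the $k$ steps. The choice $F=1$ shows that the particles with $|u|<k$ form a vanishing proportion of those counted by $N(a)$. By (\ref{remote}) and Jensen's inequality, the upper limit of the average of $R_u^{k+1}$ over $\{S_u\le a\}$ tends to $0$ as $k\to\infty$. Hence the integral of $F$ against the measure in (\ref{pedigree}) tends to $\E F(V,J,I)$. Countably many functions $F$ suffice, and the claim follows.

\medskip\noindent{\it Step 3: compact support.} The density of $I=\ee_0+J$ is
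$$h(y)=\E\big(e^{-(y-J)};\,J\le y\big)=\P(J\le y<I),$$
so (\ref{rho}) reads $\rho(\d x)=h(x^\alpha)\,\d x/(\mu x)$. Let $f$ be continuous with support in $[A^{-1},A]$, and put $a=a_t+\log A$. Then $x_u=e^{a-S_u}/A$, and only particles with $S_u\le a$ contribute to (\ref{ratio-eq}). In view of (\ref{alive}), we apply (\ref{pedigree}) to
$$F(r,y,y')=f(e^r/A)\,\one\{y\le(e^r/A)^\alpha<y'\}.$$
This function is bounded. It is a.s.\ continuous at $(V,J,I)$, because $V$ has a density and is independent of $(J,I)$. Thus
$$\frac1{N(a)}\sum_jf(t^{1/\alpha}X_j(t))\to bA^{-b}\int_0^\infty f(x)\,x^{-b}h(x^\alpha)\,\frac{\d x}x .$$
By (\ref{pedigree}) again, $N(a_t)/N(a)\to\P(V\ge\log A)=A^{-b}$. This proves (\ref{ratio-eq}) for compactly supported $f$.

\medskip\noindent{\it Step 4: large and small particles.} For $A\ge1$, (\ref{alive}) gives
$$\sum_{u\text{ alive},\ x_u>A}x_u^{(p-1)\alpha}\le A^{-\alpha}\sum_{S_u\le a_t}(R_u^0)^p .$$
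By (\ref{remote}), the upper limit of this sum divided by $N(a_t)$ is $O(A^{-\alpha})$, for every large $p$.

Next let $t\ge1$ and $K\ge0$, and let $u$ be alive at time $t$ with $x_u<e^{-K}$. Write $u=wiv$, where $wi$ is the child of $w$ on the ancestral line of $u$ for which $S_w\le a_t<S_{wi}$. Then $\xi_{wi}^\alpha(g_u-g_{wi})\le\xi_{wi}^\alpha t<1$. Consequently
$$\sum_{u\text{ alive},\ x_u<e^{-K}}x_u^q\le Z^\chi(a_t),$$
where
$$\chi(r)=e^{qr}\sum_{i,v}\xi_{iv}^q\,\one\{S_i>r,\ S_{iv}>r+K,\ \xi_i^\alpha(g_{iv}-g_i)\le1\}.$$
We have $\sup_re^{-qr}\chi(r)\le D_K$, where
$$D_K=\sum_{i,v}\xi_{iv}^q\,\one\{S_{iv}>K,\ \xi_i^\alpha(g_{iv}-g_i)\le1\}.$$
The variable $\xi_i^\alpha(g_{iv}-g_i)$ is at least a sum of $|v|$ standard exponential variables which are independent of the sizes. Hence $\E D_0\le\sum_n\phi(q)^{n+1}/n!<\infty$, and $\E D_K\to0$ as $K\to\infty$. By (\ref{nerman}), the limit of $Z^\chi(a_t)/N(a_t)$ is at most $b\,\E D_K/(b-q)$.

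These two estimates extend (\ref{ratio-eq}) to the stated class of functions, and show that the limit is finite. For the last assertion, apply (\ref{ratio-eq}) to $x^bf(x)$ and to $x^b$, and take the ratio.
\endpf

Combining Theorems \ref{main} and \ref{ratio} gives the almost sure behaviour of all power sums that have a finite mean.

\begin{corollary}\label{power}
Suppose that $\sigma$ is nonarithmetic and $b>\beta_a$. If $\phi(\Re\beta)<\infty$, then
$$\lim_{t\to\infty}t^{(\beta-b)/\alpha}\sum_jX_j^\beta(t)=M_\infty\int_0^\infty x^{\beta-b}\rho(\d x)\qquad\text{a.s.}$$
If the mean number of children is finite, then a.s.\ on survival the unweighted empirical distribution of the $t^{1/\alpha}X_j(t)$ converges weakly to the probability measure proportional to $x^{-b}\rho(\d x)$.
\end{corollary}

\subsection{Failure of the ratio theorem}

One might expect (H) alone to imply $\Lambda_t/M(t)\to\rho$. It does not. Very small particles split so slowly that they keep their weight for a long time, while the weight of the particles of typical size may decay faster.

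\begin{theorem}\label{counter}
Let $\sigma$ be any structural measure with $b=\beta_a$. There are a reproduction law with structural measure $\sigma$ and deterministic times $\tau_j\to\infty$ such that, almost surely on survival,
$$\Lambda_{\tau_j}[x,\infty[\,\big/M(\tau_j)\to0\qquad\text{for every }x>0 .$$
\end{theorem}

\proof Put $G(t)=\int x^b\one_{\{x\le t^{-1/\alpha}\}}\sigma(\d x)$. If $G(2^n)\le2^{-\gamma n}$ for some $\gamma>0$ and all large $n$, then $\phi$ is finite at some point to the left of $b$, contrary to the hypothesis. So we can choose increasing integers $n_k\ge4^k$ such that $t_k=2^{n_k}$ satisfies
\begin{equation}\label{G}
G(t_k)\ge t_k^{-4^{-k}},\qquad k\ge1 .
\end{equation}
Let $\theta_k=t_k^{4b/\alpha}$. Let $\Theta$ take the value $\theta_k$ with probability $2^{-k}/\theta_k$, for $k\ge1$, and the value $0$ otherwise. Then $\E\Theta=1$. Given $\Theta$, let $\{\xi_j\}$ be a Poisson point process with intensity $\Theta\sigma$. This reproduction law has structural measure $\sigma$. Each particle $u$ carries its own copy $\Theta_u$, which is revealed when it splits. Since $\sigma$ has infinite mass, survival coincides a.s.\ with $\{\Theta_\emptyset>0\}$, and on this event $M(t)>0$ for all $t$.

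Fix $x,c\in\,]0,1]$. Call an integer $n\ge0$ {\it regular} if $M(2^n)>0$ and $\Lambda_{2^n}[x,\infty[\,\ge cM(2^n)$. Let $\Gamma_n$ be the number of regular integers smaller than $n$. We shall show that
\begin{equation}\label{rare}
\Gamma_{n_k}/n_k\to0\qquad\text{in probability.}
\end{equation}
This implies $\liminf_n\P(n\text{ is regular})=0$. Taking $x=c=1/j$, we can then choose $\tau_j=2^n$ with $n\ge j$ and $\P(n\text{ is regular})\le2^{-j}$. The theorem follows from the Borel--Cantelli lemma.

\medskip\noindent{\it Decay at regular times.} Let $k$ be so large that $t_k^{-1/\alpha}\le x$. Call $u$ {\it exceptional} if $\xi_u\ge t_k^{-2/\alpha}$ and $\Theta_u\ge\theta_k$. Let $A_n$ be the event that no exceptional particle has split by time $2^n$. Since $\P(\Theta\ge\theta_k)\le2^{1-k}/\theta_k$, (\ref{count}) gives
\begin{equation}\label{exc}
\P(A_{n_k}^c)\le\frac{2^{1-k}}{1-\phi(2b)} .
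\end{equation}
Let $n<n_k$ and $t=2^n$, and consider a particle alive at time $t$ with size $y\ge xt^{-1/\alpha}\ge t_k^{-2/\alpha}$. The weight of its descendants at time $2t$, counted only on the event that it is exceptional and splits by time $2t$, has conditional mean
$$y^b\,(1-e^{-ty^\alpha})\,\E(\Theta;\Theta\ge\theta_k)\ge y^b\,(1-e^{-x^\alpha})\,2^{-k}.$$
On $A_{n+1}$ all these contributions to $M(2t)$ vanish. Subtracting them from $M(2t)$, whose conditional mean is $M(t)$, we obtain with $c'=c(1-e^{-x^\alpha})$
$$\E\big(M(2^{n+1})\one_{A_{n+1}}\,\big|\,\f_{2^n}\big)\le M(2^n)\one_{A_n}\big(1-c'2^{-k}\one_{\{n\text{ regular}\}}\big).$$
So $M(2^n)\one_{A_n}\exp(c'2^{-k}\Gamma_n)$, $0\le n\le n_k$, is a supermartingale with mean at most $1$. For $\epsilon>0$, Markov's inequality and (\ref{G}) give
\begin{equation}\label{decay}
\P\big(\Gamma_{n_k}\ge\epsilon n_k,\ A_{n_k},\ M(t_k)\ge G(t_k)/6\big)\le6\exp\big(n_k(4^{-k}-c'\epsilon2^{-k})\big).
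\end{equation}
This tends to $0$, because $n_k\ge4^k$.

\medskip\noindent{\it The weight of very small particles.} Let $W_k$ be the total weight of the children $i$ of the progenitor with $\xi_i\le t_k^{-1/\alpha}$ and $\ee_i>1$. Their lifetimes exceed $t_k$, so $M(t_k)\ge W_k$ when $d_\emptyset\le t_k$. Given $\Theta_\emptyset$, the variable $W_k$ has mean $\Theta_\emptyset G(t_k)/e$, and its variance is at most $t_k^{-b/\alpha}$ times this mean. A nonzero value of $\Theta_\emptyset$ is at least $1$, so Chebyshev's inequality yields
$$\P\big(\Theta_\emptyset>0,\ M(t_k)<G(t_k)/6\big)\le e^{-t_k}+\frac{4e\,t_k^{-b/\alpha}}{G(t_k)}\to0 .$$
On $\{\Theta_\emptyset=0\}$ the sequence $\Gamma_n$ is bounded. Together with (\ref{exc}) and (\ref{decay}), this proves (\ref{rare}).
\endpf

Theorems \ref{ratio} and \ref{counter} combine into an exact criterion on the structural measure.

\begin{corollary}
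Let $\sigma$ satisfy {\rm(H)}. Then $\Lambda_t/M(t)\to\rho$ a.s.\ on survival for every reproduction law with structural measure $\sigma$ if and only if $b>\beta_a$. The same is true with convergence in probability in place of almost sure convergence.
\end{corollary}

{\bf Remark.} For an individual reproduction law satisfying (H), either (L) or $b>\beta_a$ is sufficient for the normalised strong law. We do not have a criterion for an individual law when both fail.

\section{Examples}\label{Ex}

\subsection{Power densities}

Take Filippov's measure $\sigma(\d x)=\lambda x^{\theta-1}\d x$ with $\lambda>\theta>0$. Here $b=\lambda-\theta$, and $\rho$ has density proportional to $x^{\lambda-1}e^{-x^\alpha}$, see \cite{BG}. By Corollary \ref{power}, for any reproduction law with this structural measure, the unweighted distribution of the scaled sizes converges a.s.\ on survival to
$$\frac{\alpha}{\Gamma(\theta/\alpha)}\,x^{\theta-1}e^{-x^\alpha}\d x .$$
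For instance, a particle may have a random number $L$ of children, with $\E L=\lambda/\theta$, whose relative sizes are i.i.d.\ with density $\theta x^{\theta-1}$. The conclusion holds even when $\E L\log L=\infty$, in which case $M_\infty=0$.

\subsection{A Malthusian exponent on the abscissa}

The measure
$$\sigma(\d x)=2(\log2)^2\,x^{-3/2}|\log x|^{-3}\one_{\{x<1/2\}}\,\d x,$$
mentioned in \cite{BG}, has $b=\beta_a=1/2$ and $\mu=2\log2$. If the offspring is a Poisson process with intensity $\sigma$, then $M_1$ has finite variance, and $\Lambda_t/M(t)\to\rho$ a.s.\ by Corollary \ref{KS}. For the mixed Poisson law of Theorem \ref{counter} the mean measures $\sigma_t^*$ are exactly the same. Yet along a sequence of times the normalised measure concentrates at $0$.

\section{Infinite reproduction measures and growing particles}\label{Inf}

Theorem \ref{main} uses only (B), (R) and (T). We check these in three further models, always with $\alpha>0$.

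First, let $X$ be the self-similar fragmentation of \cite{Be1}, without erosion. Its reproduction measure $\nu$ is carried by the decreasing sequences $(s_j)$ with $\sum s_j\le1$, and satisfies $\int(1-s_1)\,\nu(\d s)<\infty$; it may be infinite. Put $\psi(\beta)=\int(1-\sum s_j^\beta)\,\nu(\d s)$. Assume that $\psi(b)=0$ for some $b\in\,]0,1]$, that $0<\psi'(b+)<\infty$, and that $\nu$ is nonarithmetic. Property (B) is part of the definition, and (R) holds for the c\`adl\`ag version of the ranked process \cite{Ber}. By \cite{Be1}, the fragment containing a uniformly chosen point is obtained, by the time-change in (T), from a possibly killed subordinator with Laplace exponent $\psi(1+\cdot)$. The exponential change of measure with parameter $b-1$, applied at the bounded stopping time $\tau(t)\le t$, gives (T) with a subordinator of exponent $\psi(b+\cdot)$. Hence $\Lambda_t\to M_\infty\rho$ a.s., with no second moment assumption. In the conservative case $b=1$ and $M_\infty=1$, so the convergence in probability of \cite{Be2} holds almost surely.

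Second, allow $\xi_j>1$ in the model of Section \ref{Prel}, as in \cite{Kr}. Assume that $\phi(b)=1$ and that $\log\eta_1$ is nonarithmetic and integrable, with negative mean. Properties (B) and (T) hold as before. The random walk $\log\pi_n$ is transient, so by (\ref{mto}) only finitely many particles ever have their size in a given compact subset of $]0,\infty[$. This gives (R), and Theorem \ref{main} applies.

Third, let $X$ be a self-similar growth-fragmentation \cite{BeGF,BBCK} whose cell process is not geometric. Assume Cram\'er's hypothesis as in \cite{BBCK}: the cumulant $\kappa$ has two roots $\omega_-<\omega_+$, is finite near $\omega_+$, and $\kappa'(\omega_-)>-\infty$. Property (B) is the branching property of \cite{BeGF}. Property (T) is the many-to-one formula of \cite{BBCK}, with $b=\omega_-$ and $\E e^{-q\zeta_1}=e^{\kappa(b+q)}$. For (R), take $q$ with $\kappa(q)<0$. The $q$-th power of the size of a cell is a supermartingale, and the sum of the $q$-th powers of all sizes at birth has a finite mean \cite{BBCK}. So only finitely many cells ever exceed a given size, and each has a right-continuous path. Theorem \ref{main} therefore shows that the convergence of the empirical measure, obtained in $L^p$ by Dadoun \cite{Da}, also holds with probability one.

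\end{document}
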